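\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Qb{\overline{\mathbb{Q}}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cP{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The growth constants of typical polygonal billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, along a set of integers $n$ of upper logarithmic density one, a topologically typical $\ell$-gon of area $A$ and perimeter $L$ has at least $(1-o(1))\frac{\pi(\ell-2)^2}{4A}n^2$ saddle connections of length at most $n$, and has complexity at least $(1-o(1))\frac{\pi^3(\ell-2)^2A}{12L^2}n^3$. Both bounds become asymptotic equalities when the counting is done at a positive resolution, which can be made to tend to zero faster than any given sequence. For a dense set of rational polygons with prime denominator $k$ we obtain the same constants for the unrestricted counts, with relative error $O(1/k)$.
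\end{abstract}
\maketitle

\section{Introduction}
How many billiard orbits join two corners of a polygon? Such orbits are called saddle connections. Let $N_g(t)$ be the number of oriented saddle connections of length at most $t$, and $N_c(n)$ the number with at most $n$ links. Cassaigne, Hubert and Troubetzkoy \cite{CHT} expressed in terms of $N_c$ the complexity $p(n)$, which counts the sequences of $n$ sides that an orbit can hit in succession.

Katok proved that the three functions are subexponential in every polygon \cite{Ka}, and Scheglov improved this for almost every triangle \cite{Sc}. In a rational polygon $N_g$ and $N_c$ have quadratic order by the theorems of Masur \cite{Ma1,Ma2}, so $p$ has cubic order. Exact constants have been computed in special rational families, for instance by Athreya, Eskin and Zorich for right-angled polygons \cite{AEZ} and by Athreya, Hubert and Troubetzkoy for regular polygons \cite{AHT}.

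Our starting point is the article of Krueger, Nogueira and Troubetzkoy \cite{KNT}. Its Theorem 1 states that, for a dense $G_\delta$-set of $\ell$-gons,
\begin{equation}\label{e:knt}
N_g(n)=n^{2+o(1)},\qquad N_c(n)=n^{2+o(1)},\qquad p(n)=n^{3+o(1)}
\end{equation}
along a subsequence. They approximate by rational polygons, and the $o(1)$ terms absorb the constants of the approximating polygons.

Here we pass from exponents to constants. We choose the rational approximations so that their constants converge, and we compute the limits (Theorem \ref{t:rat}). The analogous question for periodic orbits is raised by Aygun \cite{Ay}. The limits depend only on the number of sides, the area and the perimeter. For typical polygons this replaces the lower bounds in \eqref{e:knt} by explicit multiples of $n^2$ and $n^3$ (Corollary \ref{c:low}). It also gives asymptotic formulas once extremely thin saddle connections and cells are disregarded (Theorem \ref{t:main}).

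We do not prove an upper bound for the unrestricted counts in a typical polygon, and we do not use the upper bounds in \eqref{e:knt}. The remaining difficulty, which also concerns the argument of \cite{KNT}, is described at the end of the article.

\section{Background material}
\subsection{Polygonal billiards}
Let $\cP_\ell$ be the set of simple polygons with $\ell$ labelled vertices and no angle equal to $\pi$. It is an open subset of $\C^\ell$. For $Q\in\cP_\ell$ we write $A$ for the area and $L$ for the perimeter. Saddle connections are oriented unless we say otherwise, and the sides of $Q$ are not counted in $N_g$ and $N_c$.

An \emph{$n$-cell} is the set of phase points of the billiard map whose code begins with a given word of length $n$. Thus $p(n)$ is the number of nonempty $n$-cells. We normalize the invariant measure $\mu$, proportional to $\sin\theta\,d\theta\,ds$, to have mass one. We use the formula of \cite{CHT} in the form
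\begin{equation}\label{e:cht}
p(n)=\sum_{j<n}N_c(j)+O(n).
\end{equation}
This does not require $Q$ to be convex. Indeed, cells are convex sets of lines in the unfolding \cite{Ka}, hence open discs. In the cell of a word of length $n\ge2$, consider the lines which hit a vertex at the previous step and those which hit a vertex at the next step. Their intersection is the finite set of saddle connections with this code. Inclusion--exclusion for the additive Euler characteristic, summed over all words, gives $p(n+2)-2p(n+1)+p(n)=N_c(n+1)-N_c(n)$, and \eqref{e:cht} follows.

\subsection{Counting at a positive resolution}
The double $DQ$ of $Q$ is a flat sphere with $\ell$ cone points. A saddle connection $\gamma$ of $Q$ has two lifts to $DQ$, which are mirror images of each other. Consider the closed isosceles triangle with base of length $|\gamma|$ and height $\delta$. We call $\gamma$ \emph{$\delta$-free} if a lift of $\gamma$ extends to a map of this triangle into $DQ$ which, except at the two ends of the base, is a local isometry and avoids the cone points. So a saddle connection which is not $\delta$-free passes within $\delta$ of vertices both on its left and on its right.

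Let $N_g(t,\delta)$ and $N_c(n,\delta)$ count the $\delta$-free saddle connections only. Let $p(n,\delta)$ be the least number of $n$-cells whose union has measure at least $1-\delta$. These numbers are at most $N_g(t)$, $N_c(n)$ and $p(n)$, with equality for all sufficiently small $\delta$.

\subsection{Translation surfaces}
Let $\cH$ be a connected stratum of translation surfaces of area one, and $\nu$ its Masur--Veech probability measure. Let $N_X(t)$ be the number of saddle connections of length at most $t$ on $X$. Put $g_t=\operatorname{diag}(e^t,e^{-t})$, and let $r_\theta$ be the rotation by $\theta$. We use the following results.

\begin{enumerate}
\item[(T1)] For every $X$ there is $C_X$ with $N_X(t)\le C_Xt^2$ for all $t>0$ \cite{Ma2}. There is $s>1$ such that $\sup_{t\ge0}\int_0^{2\pi}N_{g_tr_\theta X}(R)^s\,d\theta<\infty$ for all $X$ and $R$ \cite[Section 5]{EMa}.
\item[(T2)] Let $V(Y)$ be a set of saddle connections on $Y\in\cH$, chosen measurably and $SL_2(\R)$-equivariantly. There is a constant $c(V)$ such that, for Borel sets $B\subset\R^2$, the $\nu$-average of the number of $\gamma\in V(Y)$ with holonomy in $B$ is $c(V)\operatorname{area}(B)$ \cite{Ve}.
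\item[(T3)] If the $SL_2(\R)$-orbit of $X$ is dense in $\cH$, there is a set $Z\subset\R_+$ of density zero such that the uniform measure on $\{g_tr_\theta X\}_\theta$ converges to $\nu$ as $t\to\infty$ outside $Z$ \cite[Corollary 1.3]{Fo2}.
\item[(T4)] On every $X$, the flow in almost every direction is uniquely ergodic \cite{KMS}.
\item[(T5)] The $GL_2^+(\R)$-orbit closure $\mathcal M$ of $(X,\omega)$ is an affine invariant submanifold \cite{EMM}. Let $E\subset H^1(X,\C)$ be the projection of its tangent space. It contains $[\omega]$ and is defined over a real number field. Its distinct Galois conjugates define flat subbundles whose sum is direct \cite{Wr}. At every point of $\mathcal M$, each of them is the sum of its intersections with $H^{1,0}$ and $H^{0,1}$ \cite{Fi}. If $E=H^1(X,\C)$, then $\mathcal M$ is a component of a stratum or consists of hyperelliptic surfaces \cite[Theorem 1.1]{MW}.
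\end{enumerate}

\section{Statements of results}
For $Q\in\cP_\ell$ put
$$\kappa_g=\frac{\pi(\ell-2)^2}{4A},\qquad
\kappa_c=\frac{\pi^3(\ell-2)^2A}{4L^2},\qquad
\kappa_p=\frac{\pi^3(\ell-2)^2A}{12L^2}.$$
The (upper) logarithmic density of $S\subset\N$ is the (upper) limit of $(\log N)^{-1}\sum_{n\in S,\,n\le N}1/n$.

\begin{theorem}\label{t:main}
Let $\ell\ge3$ and let $h:\N\to(0,1)$ be any function. There is a dense $G_\delta$-set $G\subset\cP_\ell$ with the following property. For every $Q\in G$ there are a set $S\subset\N$ of upper logarithmic density one and numbers $0<\delta_n\le h(n)$ such that, as $n\to\infty$ in $S$,
$$N_g(n,\delta_n)\sim\kappa_gn^2,\qquad N_c(n,\delta_n)\sim\kappa_cn^2,\qquad p(n,\delta_n)\sim\kappa_pn^3.$$
\end{theorem}

Since the unrestricted counts are at least as large, we obtain the following.

\begin{corollary}\label{c:low}
For every $Q\in G$, as $n\to\infty$ in $S$,
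$$\liminf\frac{N_g(n)}{n^2}\ge\kappa_g,\qquad
\liminf\frac{N_c(n)}{n^2}\ge\kappa_c,\qquad
\liminf\frac{p(n)}{n^3}\ge\kappa_p.$$
\end{corollary}

The value of $\kappa_g$ is the one suggested by Boshernitzan's averaging argument (see \cite{GR}). The orbits of length $t$ leaving a vertex of angle $\alpha$ cover $Q$ with mean multiplicity $\alpha t^2/2A$. Counting a vertex of angle $\beta$ as the fraction $\beta/2\pi$ of an average point, and summing over pairs of vertices, gives $\kappa_gt^2$. This prediction fails for some polygons: in the square the true constant is $6\kappa_g/\pi^2$. Note also that $\kappa_c=\kappa_g\tau^2$, where $\tau=\pi A/L$ is the mean free path.

We turn to the approximating polygons. Let $k$ be an odd prime and $0<\eta\le1/\ell$. We call $Q\in\cP_\ell$ \emph{$(k,\eta)$-admissible} if
\begin{itemize}
\item its angles are $\pi q_i/k$, where the integers $q_i\ge\eta k$ are distinct and not all odd;
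\item some $\ell-2$ of its side lengths are linearly independent over $\Qb$.
\end{itemize}
The second condition always holds for triangles. In general it holds for almost every polygon with the given angles.

\begin{theorem}\label{t:rat}
There are constants $C(\ell)$ and $k_0(\ell,\eta)$ with the following property. If $Q$ is $(k,\eta)$-admissible and $k\ge k_0$, then there is a set $\cT\subset\N$ of logarithmic density one along which all limit points of
$$\frac{N_g(n)}{\kappa_gn^2},\qquad\frac{N_c(n)}{\kappa_cn^2},\qquad\frac{p(n)}{\kappa_pn^3}$$
lie within $C(\ell)/k$ of $1$.
\end{theorem}

\section{Complexity of admissible polygons}
In this section $Q$ is $(k,\eta)$-admissible and $k$ is large in terms of $\ell$ and $\eta$. The letter $C$, and the constants implied in error terms involving $k$ or the dimension $d$ below, depend only on $\ell$.

The unfolding $(X,\omega)$ consists of $2k$ copies of $Q$, so it has area $2kA$. It is a cyclic cover of $DQ$ of degree $k$, totally ramified over each vertex. Over the $i$th vertex $\omega$ has a zero of order $q_i-1$. The genus is $g=(\ell-2)(k-1)/2$. The stratum $\cH=\cH(q_1-1,\dots,q_\ell-1)$ is connected, because it has at least three zeros and one of them has odd order \cite{KZ}. We put
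$$D=\sum q_i=(\ell-2)k .$$
Each saddle connection of $Q$ has $2k$ lifts to $X$. The only other saddle connections of $X$ are the copies of the sides.

\subsection{The orbit closure}
The strategy of the next proof is due to Mirzakhani and Wright \cite{MW}. More general results on orbit closures of unfoldings have been announced, see the account in \cite{Ay}. We give a short proof of the case we need.

\begin{proposition}\label{p:dense}
If $k>4\eta^{-2\ell}$, then the orbit of $X$, rescaled to area one, is dense in $\cH$.
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/k}$ and let $T$ be the deck transformation with $T^*\omega=\zeta\omega$. Let $H_a\subset H^1(X,\C)$ be the $\zeta^a$-eigenspace of $T^*$. We have $H_0=0$. The other eigenspaces are Galois conjugate, so each has dimension $\ell-2$.

We first show that $H_1\subset E$, in the notation of (T5). Rotate $Q$ so that the directions of its sides are roots of unity. Write $[\omega]=\sum s_jv_j$ in a basis of $H_1$ defined over $\Qb$. If $e$ is a copy of a side, then $e-Te$ is a cycle whose period is a nonzero algebraic multiple of $|e|$. Hence the $\Qb$-span of the $s_j$ contains all side lengths, and the $s_j$ are linearly independent over $\Qb$. Every linear equation with algebraic coefficients satisfied by $[\omega]$ is therefore satisfied by each $v_j$. So $H_1\subset E$.

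It follows that each $H_a$ lies in a Galois conjugate of $E$. As the sum of the conjugates is direct, each conjugate is the sum of the $H_a$ which it contains. Put $\Gamma=\{a\in\F_k^*:H_a\subset E\}$. If $a\in\Gamma$, a Galois automorphism taking $\zeta$ to $\zeta^a$ maps $E$ to a conjugate which meets $E$ nontrivially, hence to $E$. Thus $\Gamma$ is a subgroup, and the conjugates of $E$ correspond to its cosets. Since $E$ is real, $-1\in\Gamma$. The cup product pairs $H_a$ only with $H_{-a}$, so distinct conjugates are orthogonal for it.

Let $\alpha,\beta$ be holomorphic forms lying in distinct conjugates. By (T5) we can extend $\alpha$ along the Teichm\"uller geodesic to a smooth family of holomorphic forms in the same flat subbundle. The derivative of this family has zero cup product with $\beta$. By the variational formula for the Hodge structure (see \cite{Fo1} and \cite[Section 7]{MW}), this cup product is a fixed nonzero multiple of $\int_X\alpha\beta\,\overline\omega/\omega$. Therefore
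\begin{equation}\label{e:B}
\int_X\alpha\beta\,\frac{\overline\omega}{\omega}=0 .
\end{equation}

In a suitable coordinate on $DQ$, the form $\omega$ is a constant multiple of $\prod(z-z_i)^{q_i/k-1}dz$. Write $\|\cdot\|$ for the distance to the nearest integer, and suppose that $b\in\F_k$ satisfies $\|bq_i/k\|<\eta$ for all $i$. Choose $e_i\equiv bq_i/k \pmod 1$ with $|e_i|<\eta$. Then $\sum e_i$ is an integer of modulus less than one, so it is zero. Consequently $u=\prod(z-z_i)^{e_i}$ is a meromorphic function on $X$ with $T^*u=\zeta^bu$. It has order $ke_i$ over $z_i$ and no other zeros or poles. Since $|ke_i|<q_i$, the forms $u\omega\in H_{1+b}$ and $u^{-1}\omega\in H_{1-b}$ are holomorphic and nonzero. In particular $b\ne\pm1$. Their product is $\omega^2$, so they violate \eqref{e:B}. We conclude that
\begin{equation}\label{e:bohr}
\frac{1+b}{1-b}\in\Gamma\quad\text{whenever}\quad\max_i\|bq_i/k\|<\eta .
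\end{equation}

Suppose that a nontrivial character $\chi$ of $\F_k^*$ is trivial on $\Gamma$, and put $\chi(0)=0$. The function $\Lambda(x)=\max(0,1-\|x\|/\eta)$ has mean $\eta$, and its Fourier coefficients are nonnegative with sum one. Hence
$$w(b):=\prod_i\Lambda(bq_i/k)=\sum_{j\in\F_k}w_j\zeta^{jb},\qquad w_j\ge0,\quad\sum_jw_j=1,\quad w_0\ge\eta^\ell .$$
Weil's bound \cite{We} gives $|\sum_b\chi(1+b)\overline\chi(1-b)\zeta^{jb}|\le2\sqrt k$ for every $j$. By \eqref{e:bohr},
$$k\eta^\ell\le\sum_bw(b)=\sum_bw(b)\chi(1+b)\overline\chi(1-b)\le2\sqrt k,$$
contrary to the hypothesis. So $\Gamma=\F_k^*$ and $E=H^1(X,\C)$.

Finally, a hyperelliptic involution would fix every zero of $\omega$, since their orders are distinct. All the orders would then be even, which is not the case. The proposition follows from (T5).
\end{proof}

\subsection{The Siegel--Veech constants}
On almost every surface in $\cH$, saddle connections with the same direction are homologous \cite{EMZ}. Let $c$ be the constant of (T2) for all saddle connections. Let $c'$ be the constant for those which are homologous to another one.

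Large genus asymptotics of such constants are due to Zorich (appendix to \cite{Ag1}), Aggarwal \cite{Ag2} and Randecker \cite{Ra}. We need every member of a homologous family to be counted, so we carry out their computation in this form.

\begin{proposition}\label{p:sv}
We have $c=D^2+O(k)$ and $c'=O(k)$.
\end{proposition}

\begin{proof}
For a stratum $\cH'$ with labelled zeros of orders $m_j\ge0$, put $W(\cH')=\operatorname{Vol}(\cH')\prod(m_j+1)$. Marked points do not change $W$. By \cite{Ag1}, $W=4+O(1/g')$ uniformly over strata of genus $g'$. In particular $W$ lies between two positive absolute constants. By the dimension of a stratum we mean its complex dimension without the area constraint. The dimension of $\cH$ is $d=D+1$.

We recall the results of Eskin, Masur and Zorich \cite[Sections 8 and 13]{EMZ}. A maximal family of homologous saddle connections cuts the surface into a cyclic sequence of $b$ cylinders and $r\ge1$ other pieces, with $0\le b\le r$. The family has $r+b$ members. When it is contracted, the $r$ pieces become closed surfaces in strata $\cH_i$, of dimensions $d_i\ge2$ with $\sum d_i=d-b-1$. There are two cases.
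\begin{itemize}
\item The family joins two distinct zeros. Then $b=0$, and each piece is a surface slit at one distinguished point.
\item The family consists of loops. Then each piece is bounded either by a figure eight, at one distinguished point, or by a pair of holes, at two distinguished points. The number of zeros lying on the family is $b$ plus the number of pairs of holes.
\end{itemize}
The \emph{configuration} of the family records these data and the positions of the labelled zeros. It also records, for each piece, a splitting of the total order of its distinguished points into two nonnegative integers. The Siegel--Veech constant for unoriented families with a given configuration is
\begin{equation}\label{e:emz}
\frac{2^{1-r}}{\sigma}\cdot\prod_{j\in J}q_j\cdot\frac{\prod_i(d_i-1)!}{(d-2)!}\cdot\frac{\prod_iW(\cH_i)}{W(\cH)},
\end{equation}
where $J$ is the set of zeros on the family and $\sigma\ge1$ is the order of the symmetry group of the configuration.

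Suppose $r=1$ and $b=0$. Each unordered pair of zeros $i\ne j$ gives one configuration, with constant $q_iq_j(1+O(1/k))$. The loops at the $i$th zero correspond to the unordered splittings $q_i-3=b'+b''$, with $\sigma=2$ if $b'=b''$ and $\sigma=1$ otherwise. Together they contribute $\frac12q_i(q_i-2)(1+O(1/k))$. Counting both orientations, we get $c-c'=D^2+O(k)$.

Suppose $r=b=1$. With a figure eight, $|J|=1$, and there are $O(d)$ configurations, each with constant $O(1)$. With a pair of holes, $|J|=2$ and $J$ determines the splitting, so there are at most $\ell^2$ configurations, each with constant $O(d)$. The total is $O(d)$.

Suppose $r\ge2$. Then $|J|\le r+b$, and each $q_j$ is at most $d$. For given $r,b,d_1,\dots,d_r$ there are at most $C^r\prod d_i$ configurations. Indeed, there are at most $6^r$ choices for the types of the pieces and the places of the cylinders, at most $(3r)^\ell$ ways to place the zeros, and at most $d_i$ splittings in the $i$th piece. From $\sum_{j=2}^{m-2}j!\,(m-j)!\le C(m-2)!$ we get, by induction on $r$,
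$$\sum_{d_1+\dots+d_r=m,\ d_i\ge2}\ \prod_id_i!\le C^{r-1}(m-2r+2)! .$$
Also $(m-j)!/m!\le(e/m)^j$ for $0\le j\le m$. So the sum of \eqref{e:emz} over all configurations with given $r$ and $b$ is at most
$$C^r\,d^{\,r+b}\,\frac{(d+1-b-2r)!}{(d-2)!}\le C_1^r\,d^{\,3-r},$$
where $C_1$ depends only on $\ell$. Multiply by $2(r+b)$ and sum over $b\le r$ and $r\ge2$. For large $d$ the result is $O(d)$. Hence $c'=O(k)$.
\end{proof}

\subsection{Counting on the unfolding}
Let $Z$ be the set given by (T3) and Proposition \ref{p:dense}. Let $\cT$ be the set of integers $n$ for which $|\log n-t|\le1$ for some $t\in\R_+\setminus Z$. If $n\notin\cT$, then $[\log n,\log(n+1)]\subset Z$. Hence $\cT$ has logarithmic density one. For the rest of this section, $n$ tends to infinity in $\cT$ and $Q$ is fixed.

For $R>1$, let $V_R$ consist of the saddle connections $\gamma$ which have the same direction as another saddle connection of length at most $R|\gamma|$. This choice is equivariant, and $c(V_R)=c'$. The next lemma follows the method of Eskin and Masur \cite{EMa}.

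\begin{lemma}\label{l:count}
Let $x>0$.
\begin{enumerate}
\item[(a)] Let $V$ be $V_R$ or the set of all saddle connections. The number of $\gamma\in V(X)$ with $|\gamma|\le xn$ is $\big(\frac{\pi c(V)x^2}{2kA}+o(1)\big)n^2$.
\item[(b)] Let $\Sigma$ be a set of saddle connections of $X$ whose directions accumulate only on a closed null set $F$. The number of $\gamma\in\Sigma$ with $|\gamma|\le xn$ is $o(n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale $X$ to area one. Let $\Delta=\{(u,v):|u|<v<x\}$, a triangle of area $x^2$. Let $f(Y)$ be the number of $\gamma\in V(Y)$ with holonomy in $\Delta$, and put $\varphi=\arctan e^{-2t}$. For a nonzero vector $\xi$, the set of $\theta$ with $g_tr_\theta\xi\in\Delta$ lies in an interval of length $2\varphi$, centred at the angle which makes $\xi$ point upwards. It has full measure in this interval if $|\xi|\le xe^t$, and it is empty if $|\xi|>xe^t/\cos\varphi$. Writing $N_V$ for the counting function of $V(X)$, we get
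\begin{equation}\label{e:circle}
2\varphi N_V(xe^t)\le\int_0^{2\pi}f(g_tr_\theta X)\,d\theta\le2\varphi N_V(xe^t/\cos\varphi).
\end{equation}

The function $f$ is continuous $\nu$-almost everywhere. Indeed, saddle connections are created, or cease to be parallel, only at surfaces with parallel non-homologous saddle connections, and by (T2) almost no surface has a holonomy vector on $\partial\Delta$. By (T1), $f$ is uniformly integrable over the circles. So by (T2) and (T3) the integral in \eqref{e:circle} tends to $2\pi c(V)x^2$ as $t\to\infty$ outside $Z$. Hence $e^{-2t}N_V(xe^t)\to\pi c(V)x^2$ for every $x$. By monotonicity the convergence is locally uniform in $x$, which gives (a).

For (b), let $V$ be the set of all saddle connections, and let $F_\varepsilon$ be the $\varepsilon$-neighbourhood of $F$. All but finitely many $\gamma\in\Sigma$ have direction in $F_\varepsilon$. For large $t$, their intervals lie in a set of angles of measure $|F_{2\varepsilon}|$. By (T1) and H\"older's inequality, the integral of $f(g_tr_\theta X)$ over this set is at most a constant times $|F_{2\varepsilon}|^{1-1/s}$, uniformly in $t$. Each such $\gamma$ with $|\gamma|\le xe^t$ contributes $2\varphi$ to this integral. Now let $\varepsilon\to0$.
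\end{proof}

Next we compare the two notions of length. Unique ergodicity is used in the same way for long periodic orbits in \cite{BGKT}.

\begin{lemma}\label{l:links}
For every $x>0$, all but $o(n^2)$ of the saddle connections $\gamma$ of $Q$ with $|\gamma|\le xn$ have between $(1-C/k)|\gamma|/\tau$ and $(1+C/k)|\gamma|/\tau$ links.
\end{lemma}

\begin{proof}
Each side $e$ of $Q$ has $k$ copies in $X$, with directions $\theta_e+\pi j/k$ modulo $\pi$. So the mean rate at which the flow in direction $\theta$ crosses copies of sides is
$$\rho(\theta)=\frac1{2kA}\sum_e|e|\sum_{j=0}^{k-1}|\sin(\theta-\theta_e-\pi j/k)|=\frac{1+O(1/k)}{\tau}.$$
Choose $C$ so that $|\tau\rho(\theta)-1|<C/k$ for all $\theta$.

Let $\theta$ be a uniquely ergodic direction without saddle connections. Let $\gamma_j$ be distinct saddle connections of $X$ whose directions tend to $\theta$. Then $|\gamma_j|\to\infty$. Let $\lambda$ be a weak limit of the normalized length measures on the $\gamma_j$. A long segment spends a proportion $O(\varepsilon)$ of its time within $\varepsilon$ of the zeros, so $\lambda$ gives them no mass. If $\psi$ is smooth and supported away from the zeros, its derivative along $\gamma_j$ integrates to zero, so $\int\partial_\theta\psi\,d\lambda=0$. Thus $\lambda$ is locally invariant. It gives no mass to the separatrices, which have infinite length. Hence $\lambda$ is invariant, and it is the normalized area.

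The number of sides crossed in unit time is a bounded function of the initial point and direction. It is continuous at $(y,\theta)$ for almost every $y\in X$. Its integral along $\gamma_j$ differs from the number of links of $\gamma_j$ by a bounded amount. So the number of links divided by $|\gamma_j|$ tends to $\rho(\theta)$.

Therefore the directions of the saddle connections which violate the stated bounds cannot accumulate at $\theta$. By (T4) they accumulate only on a closed null set, and Lemma \ref{l:count}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rat}]
By Lemma \ref{l:count}(a) and Proposition \ref{p:sv}, for every $x>0$,
$$\frac{N_g(xn)}{n^2}\longrightarrow\frac1{2k}\cdot\frac{\pi cx^2}{2kA}=(1+O(1/k))\,\kappa_gx^2 .$$
A saddle connection with at most $xn$ links has length at most $xn\operatorname{diam}Q$. So Lemma \ref{l:links} gives
$$N_g\Big(\frac{\tau xn}{1+C/k}\Big)-o(n^2)\le N_c(xn)\le N_g\Big(\frac{\tau xn}{1-C/k}\Big)+o(n^2).$$
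Hence all limit points of $N_c(xn)/n^2$ are $(1+O(1/k))\kappa_cx^2$. By \eqref{e:cht}, $p(n)/n^3=\int_0^1N_c(xn)n^{-2}\,dx+o(1)$. The integrand is bounded, so Fatou's lemma, applied to the upper and lower limits, gives the statement about $p$.
\end{proof}

\section{Complexity of typical polygons}
\subsection{Estimates near an admissible polygon}
We keep the notation of the previous section. As observed in \cite{KNT}, a perturbation can turn a straight chain of saddle connections into a new saddle connection. We show that few $\delta$-free saddle connections arise in this way.

A \emph{left chain} on $X$ is a finite sequence of saddle connections, each starting where the previous one ends and making an angle $\pi$ with it on the left. Let $M(t)$ be the number of left chains with at least two members and total length at most $t$, counted modulo the deck group. This group has order $k$ and acts freely on chains, since it rotates their directions.

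\begin{lemma}\label{l:chains}
For every $x>0$,
$$\limsup_{n\in\cT}\frac{M(xn)}{n^2}\le C\,\frac{\log k}{k}\cdot\frac{x^2}{A}.$$
\end{lemma}

\begin{proof}
Let $K_j(t)$ be the number of saddle connections on $X$ of length at most $t/j$ which have the same direction as another one of length at most $t$. Each of them belongs to $V_R(X)$ or has length at most $t/R$. Applying Lemma \ref{l:count}(a) and (T1), and letting $R\to\infty$, we get
$$\limsup_{n\in\cT}\frac{K_j(xn)}{n^2}\le\frac{\pi c'x^2}{2kA\,j^2}.$$

Consider a left chain with $j\ge2$ members and length at most $t$, and let $\gamma$ be a shortest member. We claim that $\gamma$ is counted by $K_j(t)$. This is clear if the chain has a member different from $\gamma$. Otherwise $\gamma$ is a whole boundary component of a cylinder. The other boundary component has the same length, and it is not $\gamma$ because $X$ is not a torus. This proves the claim.

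There are at most $D$ saddle connections in a given direction, and passing to the left successor is an injective partial map on them. So $\gamma$ occurs among the first $\min(j,D)$ members, and the chain is determined by $j$, $\gamma$ and this position. Thus
$$kM(t)\le\sum_{j\ge2}\min(j,D)\,K_j(t).$$
By (T1) we have $K_j(t)\le C_Xt^2/j^2$, so we may take the upper limit term by term. The lemma follows from $c'=O(k)$ and $\sum_j\min(j,D)/j^2=O(\log k)$.
\end{proof}

In the next lemma a superscript indicates the polygon.

\begin{lemma}\label{l:perturb}
Let $n\ge2$. For every sufficiently small $\delta>0$ there is a neighbourhood of $Q$ in which every polygon $\hat Q$ satisfies
\begin{align*}
N_g^Q(n-1)\le N_g^{\hat Q}(n,\delta)&\le N_g^Q(n)+M(n),\\
N_c^Q(n)\le N_c^{\hat Q}(n,\delta)&\le N_c^Q(n)+M(n\operatorname{diam}Q),\\
p^{\hat Q}(n,\delta)&=p^Q(n).
\end{align*}
\end{lemma}

\begin{proof}
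Finitely many saddle connections of $Q$ have length at most $n-1$ or have at most $n$ links. Take $\delta$ so small that all of them are $2\delta$-free, and that every $n$-cell of $Q$ has measure greater than $2\delta$. These saddle connections persist in nearby polygons, with the same code and nearly the same length, and they remain $\delta$-free. This gives the two lower bounds.

A compact subset of a cell keeps its code under a small perturbation, so the measure of the cell of a given word is lower semicontinuous in the polygon. Thus, for $\hat Q$ near $Q$, each word of length $n$ of $Q$ has a cell of measure greater than $\delta$ in $\hat Q$, and together these cells have measure greater than $1-\delta$. They therefore suffice in the definition of $p^{\hat Q}(n,\delta)$, and none of them can be omitted. This gives the last line.

For the upper bounds, suppose that $Q_j\to Q$ and that each $Q_j$ has $m$ distinct $\delta$-free saddle connections of length at most $n$, respectively with at most $n$ links. Using a triangulation of $Q$ by diagonals, identify $DQ_j$ with $DQ$ by piecewise affine maps whose bi-Lipschitz constants tend to one. For each of the $m$ saddle connections choose a lift whose triangle lies on its left. After passing to a subsequence, all $m$ maps of triangles converge uniformly.

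Let $\gamma_j$ be one of these $m$ sequences of lifts. A point at distance $\varepsilon$ from the boundary of its triangle is mapped to distance at least $\varepsilon$ from the cone points. So, on the interior of the triangle, the limit map is a local isometry avoiding the cone points. It therefore lifts to $X$, and its base $\gamma$ is the projection of a left chain, possibly with a single member. The length of $\gamma$ is at most $n$, respectively at most $n\operatorname{diam}Q$.

We consider arcs between cone points up to homotopies whose interiors avoid the cone points. The arc $\gamma_j$ is homotopic to the arc formed by the two equal sides of the isosceles subtriangle of height $\delta/2$. For large $j$ this is homotopic to the corresponding arc of the limit triangle, which is determined by $\gamma$. A homotopy class contains at most one saddle connection, because the completed universal cover of the punctured surface is CAT(0). Hence the $m$ limits are distinct.

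If $\gamma$ has a single member, it persists in $DQ_j$, and by the same uniqueness its continuation is $\gamma_j$. So limits with a single member correspond to distinct saddle connections of $Q$, with the same codes as in $Q_j$. There are at most $N_g^Q(n)$, respectively $N_c^Q(n)$, of them. The other limits are counted by $M$. This bounds $m$ as required.
\end{proof}

\subsection{The category argument}
\begin{proof}[Proof of Theorem \ref{t:main}]
For $m\ge2$, let $O_m$ be the union of all open sets $U\subset\cP_\ell$ with the following property. There are an integer $N\ge m$, a set of integers $I\subset[m,N]$ with $\sum_{n\in I}1/n\ge(1-1/m)\log N$, and numbers $0<\delta_n\le h(n)$, such that
\begin{equation}\label{e:ratios}
\frac{N_g(n,\delta_n)}{\kappa_gn^2},\qquad\frac{N_c(n,\delta_n)}{\kappa_cn^2},\qquad\frac{p(n,\delta_n)}{\kappa_pn^3}
\end{equation}
lie within $1/m$ of $1$ for every polygon in $U$ and every $n\in I$.

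We show that $O_m$ is dense. Let $B$ be an open ball with compact closure in $\cP_\ell$, and choose $\eta\le1/\ell$ so that all angles of polygons in $B$ exceed $\pi\eta$. For every large prime $k$, the ball contains a $(k,\eta)$-admissible polygon $Q$. To see this, let $\alpha_i$ be the angles of its centre. Choose distinct integers $q_i$ at bounded distance from $k\alpha_i/\pi$, not all odd, with sum $(\ell-2)k$. Choose the first $\ell-2$ side lengths close to those of the centre and linearly independent over $\Qb$. The last two sides are not parallel, so their lengths can be adjusted slightly to close the polygon.

The area, perimeter and diameter are bounded above and away from zero on $B$. So we can fix $k$ so large that the errors in Theorem \ref{t:rat}, and in Lemma \ref{l:chains} for $x=1$ and $x=\operatorname{diam}Q$, are less than $1/(4m)$ relative to the main terms. Let $I=\cT\cap[n_0,N]$, where first $n_0$ and then $N$ is chosen large. Apply Lemma \ref{l:perturb} to each $n\in I$, with some $\delta_n\le h(n)$, and intersect the finitely many neighbourhoods. As $\kappa_g,\kappa_c,\kappa_p$ depend continuously on the polygon, a small neighbourhood of $Q$ has the required property. So $O_m$ meets $B$.

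By Baire's theorem, $G=\bigcap_mO_m$ is a dense $G_\delta$-set. Given a polygon in $G$, choose inductively integers $m_i$, and corresponding data $N_i$, $I_i$, $(\delta_n)_{n\in I_i}$, with $m_{i+1}>N_i$. The set $S=\bigcup_iI_i$ has upper logarithmic density one, and the ratios \eqref{e:ratios} tend to one along it.
\end{proof}

It is natural to expect that Theorem \ref{t:main} holds for the unrestricted counts. To prove this one would have to bound the saddle connections created by chains whose angles $\pi$ lie sometimes on the left and sometimes on the right. There can be exponentially many such chains. For example, after a saddle connection shared by two adjacent cylinders, a chain can follow the boundary of either cylinder and then choose again. The proof of \cite[Lemma 8]{KNT} considers only the two one-sided continuations of a saddle connection, and we do not see how it controls the other chains. We have not been able to show that they create only $o(n^2)$ saddle connections.

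\end{document}
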